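\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\la}{\lambda}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cl}[1]{\textup{\textsf{#1}}}
\newcommand{\sharpP}{\cl{\#P}}
\newcommand{\GapP}{\cl{GapP}}
\newcommand{\CeqP}{\cl{C$_=$P}}
\newcommand{\oP}{\cl{$\oplus$P}}
\newcommand{\PH}{\cl{PH}}
\newcommand{\PP}{\cl{PP}}
\newcommand{\UP}{\cl{UP}}
\newcommand{\NP}{\cl{NP}}
\newcommand{\coNP}{\cl{coNP}}
\newcommand{\AM}{\cl{AM}}
\newcommand{\Sigtwo}{\Sigma_2^{\mathrm{p}}}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\Par}{Par}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
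\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{example}[equation]{Example}

\title[The symmetric group characters are universal for $\GapP$]{The symmetric group characters\\ are universal for $\GapP$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given two Boolean circuits of total size $m$, we efficiently find an entry of the character table of $\Sym_n$, with $n=m^{2+o(1)}$, that equals the difference of their numbers of satisfying assignments. The exponent $2$ is optimal. In particular, the character is $\GapP$-complete under parsimonious reductions even for unary input, which proves a strong form of a conjecture of Ikenmeyer, Pak and Panova. We deduce that no nonconstant function of the character value is in $\sharpP$ unless the polynomial hierarchy collapses, and that the absolute value is in $\sharpP$ if and only if $\UP=\PP$. Under the exponential time hypothesis, vanishing cannot be decided in time $\exp(n^{1/2-\eps})$, which matches the Murnaghan--Nakayama rule. The construction also shows that for large $n$ every integer of absolute value at most $e^{c\sqrt n}$ occurs in the character table of $\Sym_n$.
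\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Let $\chi^\la$ be the irreducible character of $\Sym_n$ indexed by $\la\vdash n$. Character values can be negative, but simple expressions in them often count something. For $\pi\in\Sym_n$, $n\ge2$, two familiar examples are
\begin{equation}\label{eq:fix}
\chi^{(n-1,1)}(\pi)+1\ =\ \#\{i\mid \pi(i)=i\}
\end{equation}
and
\begin{equation}\label{eq:cent}
\sum_{\la\vdash n}\chi^\la(\pi)^2\ =\ \#\{\sigma\in\Sym_n\mid \sigma\pi=\pi\sigma\}.
\end{equation}
Ikenmeyer, Pak and Panova \cite{IPP} showed that the individual summands in \eqref{eq:cent} are unlikely to have a combinatorial interpretation: if $\chi^2$ or $|\chi|$ belongs to $\sharpP$, then the polynomial hierarchy collapses to its second level. Here $\chi$ denotes the function $(\la,\mu)\mapsto\chi^\la(\mu)$, where $\mu$ is a cycle type.

One may still hope to interpret some other function of the character value. It could involve a shift as in \eqref{eq:fix}, like $(\chi+1)^2$, or it could keep very little information, like the remainder of $\chi$ modulo~$2$. Our first theorem excludes all such functions at once.

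\begin{theorem}\label{thm:main}
Let $g:\ZZ\to\NN$ be any nonconstant function. If $g\circ\chi\in\sharpP$, then $\coNP\subseteq\AM$, and therefore $\PH=\Sigtwo$.
\end{theorem}

For the absolute value we obtain a collapse to the first level, and we determine exactly which complexity assumption is involved.

\begin{theorem}\label{thm:abs}
We have $|\chi|\in\sharpP$ if and only if $\UP=\PP$. In this case $\PH=\UP=\NP=\coNP$.
\end{theorem}

The reduction in \cite{IPP} realizes a difference of two counts as a character value only after multiplying it by a large product of factorials. This preserves vanishing and sign, but it loses the parity, for example. Theorems \ref{thm:main} and \ref{thm:abs} rest on a different reduction, which is exact and has nearly optimal size. We write $\#C$ for the number of satisfying assignments of a Boolean circuit~$C$.

\begin{theorem}\label{thm:red}
There are a constant $c_1$ and an algorithm with the following property. Given Boolean circuits $C,C'$ of total size $m\ge2$ and an integer
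$n\ge m^2e^{c_1\sqrt{\log m}}$,
the algorithm computes, in time polynomial in $n$, partitions $\la,\mu\vdash n$ such that
\[
\chi^\la(\mu)\ =\ \#C-\#C'.
\]
Moreover, the parts of $\mu$ are distinct, and their number is the rank of $\la$.
\end{theorem}

The exponent $2$ cannot be lowered, for unconditional reasons (see \S\ref{ss:opt}).

\begin{corollary}\label{cor:gap}
The function $\chi$ is $\GapP$-complete under parsimonious reductions, for unary as well as binary input. Under many-one reductions, the language $[\chi=z]$ is $\CeqP$-complete for each fixed $z\in\ZZ$, and the language $[\chi\text{ is odd}]$ is $\oP$-complete.
\end{corollary}

The binary case of the first assertion is the conjecture in \cite[\S5.3]{IPP}. The second assertion settles the complexity of the two problems proposed in \cite[\S5.5]{IPP}.

The bound on $n$ in Theorem~\ref{thm:red} has a further consequence. The Murnaghan--Nakayama rule produces the whole character table of $\Sym_n$ in time $\exp(O(\sqrt n))$. Testing a single entry turns out to be almost as expensive.

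\begin{theorem}\label{thm:eth}
Assume the exponential time hypothesis, and let $\eps>0$. Then neither $\chi^\la(\mu)=0$ nor $\chi^\la(\mu)>0$ can be decided for all $\la,\mu\vdash n$ in time $\exp(O(n^{1/2-\eps}))$.
\end{theorem}

Finally, our construction yields a statement with no complexity theory in it.

\begin{theorem}\label{thm:all}
There is a constant $c_2>0$ such that, for all sufficiently large $n$, every integer $z$ with $|z|\le e^{c_2\sqrt n}$ is an entry of the character table of $\Sym_n$.
\end{theorem}

The table has only $\exp(O(\sqrt n))$ entries, so this is best possible up to the value of $c_2$.

\subsection{$\sharpP$, $\GapP$ and exact reductions}\label{ss:classes}
A function is in $\sharpP$ if it counts witnesses of polynomial length that can be checked in polynomial time. As in \cite{IPP,Pak}, we regard membership in $\sharpP$ as a necessary condition for having a combinatorial interpretation. The class $\GapP$ consists of the differences of two $\sharpP$ functions. It is closed under sums, differences and products \cite{FFK}.

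A function $X\in\GapP$ is \emph{$\GapP$-complete under parsimonious reductions} if every $F\in\GapP$ has the form $X\circ\rho$ with $\rho$ computable in polynomial time. No processing of the output is allowed. This is what makes it possible to transfer statements about $g\circ X$ to $g\circ F$ for an arbitrary function $g$.

Partitions are encoded in unary unless we say otherwise. This is polynomially equivalent to giving $\la$ together with a permutation of type $\mu$, and it is the encoding in which hardness results are strongest.

\subsection{Related work}
Hepler \cite{Hep} proved that $\chi$ is $\sharpP$-hard, and Pak and Panova \cite{PP} proved that deciding vanishing is $\NP$-hard for binary input. The closest earlier work, and to our knowledge the strongest, is \cite{IPP}. There it is shown that $[\chi=0]$ is $\CeqP$-complete, that $[\chi\ge0]$ is $\PP$-complete, and that $\chi$ is $\GapP$-complete under Turing reductions. All three results follow from Corollary~\ref{cor:gap}. In that reduction $n$ exceeds the tenth power of the size of the underlying matching instance. For algorithms we refer to Bernstein \cite{Ber} and to Bravyi, Gosset, Havlicek and Schatzki \cite{BGHS}. Peluse and Soundararajan \cite{PS} proved that almost all entries of the table are divisible by any fixed positive integer, so the parity problem is hard although its answer is almost always the same.

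We take from \cite{IPP} the plan of encoding a matching problem in a character value. Our encoding uses the terms of lowest degree in the power sum expansion of a Schur function, which were described by Stanley \cite{Sta} and by Clifford and Stanley \cite{CS}. It leads to a signed form of numerical three-dimensional matching. Parsimonious reductions for the unsigned form were given by Bosboom et al.\ \cite{B+}. Signed counts of independent sets are Euler characteristics of simplicial complexes, whose hardness was studied in \cite{RS}.

To keep $n$ small we combine Bene\v s routing \cite{Ben} with a convexity argument. The latter goes back to Behrend's construction \cite{Beh}, and we use it in the manner of Strassen's degenerations \cite{Str}. Behrend's construction has been used before to shrink the numbers in hardness proofs, see e.g.\ \cite{ABHS}.

The deductions in \S\ref{ss:collapse} use standard techniques. Proposition~\ref{pro:rice} is close to the analogue of Rice's theorem due to Borchert and Stephan \cite{BS}, and Proposition~\ref{pro:abs} is a variant of the results of Ogiwara and Hemachandra \cite{OH} on closure properties of $\sharpP$.

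\section{Preliminaries}

\subsection{Notation}
We write $\NN=\{0,1,2,\dots\}$ and $[k]=\{1,\dots,k\}$. The sum of the elements of a finite set $A\subset\ZZ$ is $\Sigma A$, and $\|\cdot\|$ is the Euclidean norm. The number of partitions of $n$ is denoted $\Par(n)$; it is increasing and at most $e^{\pi\sqrt{2n/3}}$. For a function $F$, the language $[F=0]$ consists of the inputs where $F$ vanishes, and likewise for other conditions. Circuits have AND and OR gates of fan-in two and NOT gates. The \emph{size} of a circuit is its number of inputs and gates.

\subsection{Representation theory}
The \emph{rank} $d$ of a partition $\la$ is the number of its diagonal cells. The arm lengths $a_1>\dots>a_d\ge0$ and leg lengths $b_1>\dots>b_d\ge0$ of these cells are the \emph{Frobenius coordinates} of $\la$. Any two such sequences determine a partition, of size $\sum_i(a_i+b_i+1)$.

We need three classical facts about Schur functions $s_\la$ and power sums $p_\mu$, see \cite[\S I.3, \S I.7]{Mac}. First,
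\begin{equation}\label{eq:frob}
s_\la=\sum_{\mu}\chi^\la(\mu)\,\frac{p_\mu}{z_\mu},
\end{equation}
where $z_\mu=\prod_i\mu_i$ whenever the parts of $\mu$ are distinct. Second, the character of the hook $(a\,|\,b)=(a+1,1^b)$ takes the value $(-1)^b$ on a full cycle. Third, \emph{Giambelli's formula} states that
\begin{equation}\label{eq:giam}
s_\la=\det\big(s_{(a_i|b_j)}\big)_{i,j=1}^d .
\end{equation}

\section{Computational complexity}

\subsection{Functions of a $\GapP$-complete function}\label{ss:collapse}
The classes $\CeqP$, $\PP$ and $\oP$ consist of the languages $[F=0]$, $[F\ge0]$ and $[F\text{ is odd}]$, respectively, with $F\in\GapP$. A language is in $\UP$ if its indicator function is in $\sharpP$. The class $\AM$ consists of the languages with a bounded-error protocol in which Arthur sends random bits and Merlin answers with a certificate. We use two published results.
\begin{itemize}
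\item \cite{VV} There is a randomized polynomial time algorithm that maps a circuit $C$ to a list of circuits with the following properties. If $\#C=0$, then all circuits in the list are unsatisfiable. If $\#C>0$, then with probability at least $2/3$ one of them has exactly one satisfying assignment.
\item \cite{BHZ} If $\coNP\subseteq\AM$, then $\PH=\Sigtwo$.
\end{itemize}
In this subsection, $X$ is $\GapP$-complete under parsimonious reductions. Since $\sharpP$ is closed under precomposition with polynomial time maps, for every $g:\ZZ\to\NN$ we have
\begin{equation}\label{eq:transfer}
g\circ X\in\sharpP\quad\Longrightarrow\quad g\circ F\in\sharpP\ \text{ for all }F\in\GapP.
\end{equation}

\begin{proposition}\label{pro:rice}
If $g:\ZZ\to\NN$ is nonconstant and $g\circ X\in\sharpP$, then $\coNP\subseteq\AM$.
\end{proposition}

\begin{proof}
Fix $a,b\in\ZZ$ with $g(a)>g(b)$, and put $F(C):=a+(b-a)\cdot\#C$. Then $F\in\GapP$, so $g\circ F\in\sharpP$ by \eqref{eq:transfer}. The language $L:=[g\circ F\ge g(a)]$ is in $\NP$, because membership is certified by $g(a)$ distinct witnesses and $g(a)$ is a constant. It contains every circuit with $\#C=0$ and no circuit with $\#C=1$.

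To certify that $C$ is unsatisfiable, Arthur sends the random bits for the algorithm of \cite{VV}, and Merlin proves that every circuit in the resulting list is in $L$. If $\#C=0$, then Merlin always succeeds. Otherwise he succeeds with probability at most $1/3$.
\end{proof}

\begin{proposition}\label{pro:abs}
We have $|X|\in\sharpP$ if and only if $\UP=\PP$.
\end{proposition}

\begin{proof}
Suppose that $|X|\in\sharpP$, and let $L=[F\ge0]$ with $F\in\GapP$. By \eqref{eq:transfer}, the function
\[
H:=|F+1|-|F|+1
\]
is in $\GapP$. It equals $2$ on $L$ and $0$ outside $L$. A second application of \eqref{eq:transfer} gives $H=|H|\in\sharpP$. Counting unordered pairs of distinct witnesses shows that $\binom H2\in\sharpP$, and this is the indicator function of $L$. Hence $\PP\subseteq\UP$. The opposite inclusion always holds.

Conversely, suppose that $\UP=\PP$. The language $\{(w,i)\mid X(w)^2-i^2\ge0\}$ is in $\PP$, so its members have unique witnesses. Then $|X(w)|$ counts the pairs formed by an integer $i\ge1$ and the witness for $(w,i)$. Such pairs have length polynomial in the length of $w$.
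\end{proof}

\subsection{Signed independent sets}\label{ss:ind}
A \emph{sparse formula} is a CNF formula $\Phi$ with one marked variable $y$, in which each clause has one, two or three literals and each variable occurs in at most six clauses. Let $\gap(\Phi)$ be the sum of $(-1)^y$ over the satisfying assignments of $\Phi$.

\begin{lemma}\label{lem:cnf}
From circuits $C,C'$ of total size $m$ one can compute in polynomial time a sparse formula $\Phi$ with $O(m)$ variables such that $\gap(\Phi)=\#C-\#C'$.
\end{lemma}

\begin{proof}
Let $x$ and $x'$ be disjoint lists of inputs for $C$ and $C'$. The circuit
\[
\big(\neg y\wedge C(x)\wedge(x'=0)\big)\ \vee\ \big(y\wedge C'(x')\wedge(x=0)\big)
\]
has size $O(m)$. It has $\#C$ satisfying assignments with $y=0$ and $\#C'$ with $y=1$. Introduce a variable for each gate, describe each gate by at most three clauses, and add a unit clause for the output. Then replace every variable with $h\ge2$ occurrences by $h$ copies, one for each occurrence, and tie the copies together by a cycle of implications. Each variable now occurs in at most three clauses, and both steps induce bijections on satisfying assignments. Mark one copy of $y$.
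\end{proof}

For a simple graph $G$ with vertex signs $\eps(x)\in\{\pm1\}$, put
\[
Z(G):=\sum_{J\text{ independent}}\ \prod_{x\in J}\eps(x).
\]
We attach such a graph $G_\Phi$ to a sparse formula $\Phi$. First add to $\Phi$ the clause $x\vee\neg x$ for every variable $x$. The vertices of $G_\Phi$ are the literals and the clauses. Each literal is adjacent to its negation and to the clauses containing it. The clauses and the positive literal $y$ have sign $-1$, and all other literals have sign $+1$. All degrees in $G_\Phi$ lie between $1$ and $8$.

\begin{lemma}\label{lem:ind}
We have $Z(G_\Phi)=\gap(\Phi)$.
\end{lemma}

\begin{proof}
Fix an independent set $J_0$ of literals. The clauses are pairwise nonadjacent, so the sum over all ways of adding clauses to $J_0$ has a factor $1-1$ for every clause that contains no literal of $J_0$. Thus $J_0$ contributes only if it meets all clauses, including those of the form $x\vee\neg x$. This means that $J_0$ is the set of true literals of a satisfying assignment, and then its contribution is $(-1)^y$.
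\end{proof}

\subsection{Signed numerical matchings}
Let $A,B,M\subset\NN$ be sets of the same finite cardinality~$d$. A \emph{matching} of $(A,B,M)$ is a bijection $\pi:B\to A$ such that
\[
\{\pi(b)+b\mid b\in B\}=M.
\]
Listing $A$ and $B$ in decreasing order turns $\pi$ into a permutation of $[d]$, and $\sgn(\pi)$ is the sign of this permutation. We define
\[
\Delta(A,B,M):=\sum_{\pi\text{ matching}}\sgn(\pi).
\]
The triple is \emph{balanced} if $\Sigma A+\Sigma B=\Sigma M$. A triple that has a matching is balanced.

\section{Main result}

In this section we prove Theorem~\ref{thm:red} and derive the other results. We first show that signed numerical matchings are counted by characters. We then rewrite $Z(G)$ as a sum over disjoint cycles, and encode these cycles by numbers. The size of the numbers depends on how the cycles are placed in a grid, which is the subject of \S\ref{ss:grid}.

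\subsection{Characters and numerical matchings}
The following lemma is a form of Stanley's formula \cite[Thm.~5.2]{Sta}, see also \cite{CS}. We include the short proof.

\begin{lemma}\label{lem:char}
Let $(A,B,M)$ be balanced. Let $\la$ have arm lengths $A$ and leg lengths $B$, and let $\mu$ have the parts $s+1$ for $s\in M$. Then $|\la|=|\mu|$ and
\[
\chi^\la(\mu)=(-1)^{\Sigma B}\,\Delta(A,B,M).
\]
\end{lemma}

\begin{proof}
Both partitions have size $\Sigma M+d$. Put $\tilde p_r:=p_r/r$, and give every $\tilde p_r$ degree $1$. The parts of $\mu$ are distinct, so by \eqref{eq:frob} the value $\chi^\la(\mu)$ is the coefficient of $\prod_{s\in M}\tilde p_{s+1}$ in $s_\la$. This monomial has degree $d$. Again by \eqref{eq:frob}, the function $s_{(a|b)}$ is $(-1)^b\tilde p_{a+b+1}$ plus terms of degree at least $2$. By \eqref{eq:giam}, the part of $s_\la$ of degree $d$ is therefore
\[
(-1)^{\Sigma B}\det\big(\tilde p_{a_i+b_j+1}\big)_{i,j=1}^d.
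\]
The terms of the determinant that give our monomial are indexed by the matchings.
\end{proof}

One additional hook lets us prescribe both $n$ and the overall sign.

\begin{proposition}\label{pro:pad}
Let $(A,B,M)$ be a balanced triple of $d$-element subsets of $\{0,\dots,N\}$, where $N\ge1$. Let $\eta\in\{\pm1\}$ and $n\ge(2N+1)(d+3)$. In time polynomial in $n$ one can compute $\la,\mu\vdash n$ with
\[
\chi^\la(\mu)=\eta\cdot\Delta(A,B,M),
\]
such that $\mu$ has $d+1$ distinct parts and $\la$ has rank $d+1$.
\end{proposition}

\begin{proof}
Choose $\beta\in\{2N+1,2N+2\}$ with $(-1)^{\Sigma B+\beta}=\eta$, and put $\alpha:=n-\Sigma M-d-1-\beta$. The bound on $n$ gives $\alpha>2N$. Adjoin $\alpha$ to $A$, $\beta$ to $B$, and $\alpha+\beta$ to $M$. The new triple is balanced. In any of its matchings, the sum involving $\alpha$ exceeds $N$, so it equals $\alpha+\beta$. Hence $\alpha$ is matched with $\beta$. These are the largest elements of their sets, so $\Delta$ is unchanged. Now apply Lemma~\ref{lem:char}.
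\end{proof}

\subsection{Cycle systems}\label{ss:cycles}
A \emph{cycle system} $\cS$ on a finite set $V$ is a family of directed cycles, each with at least two vertices and with a color in $[9]$, such that:
\begin{enumerate}
\item[(C1)] cycles of the same color are vertex-disjoint;
\item[(C2)] every arc of a cycle has an endpoint that lies on no other cycle.
\end{enumerate}
A \emph{packing} is a set $P\subseteq\cS$ of pairwise vertex-disjoint cycles. Let $|V(P)|$ be the number of vertices that it covers, and put
\[
Z(\cS):=\sum_{P\text{ packing}}(-1)^{|V(P)|}.
\]

Let $G$ be a graph with vertex signs and with all degrees between $1$ and $8$. Color its vertices properly with nine colors, by the greedy algorithm. We build a cycle system as follows. Each edge of $G$ becomes an element of $V$, called a \emph{junction}. For each vertex $x$ of $G$, order the incident edges cyclically, and join each of them to the next one by a directed path with at least one interior vertex. These paths are called \emph{links}, and their interior vertices are all new. (If $x$ has degree one, then its only link is closed.) The links of $x$ form a cycle $\Gamma_x$, which receives the color of $x$. We require that the lengths of the links be chosen so that
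\begin{equation}\label{eq:parity}
(-1)^{\text{length of }\Gamma_x}=\eps(x)\qquad\text{for all }x.
\end{equation}
Any system obtained in this way is called a \emph{model} of $G$.

\begin{lemma}\label{lem:model}
Every model $\cS$ of $G$ is a cycle system, and $Z(\cS)=Z(G)$.
\end{lemma}

\begin{proof}
For $x\neq x'$, the cycles $\Gamma_x$ and $\Gamma_{x'}$ meet if and only if $xx'$ is an edge of $G$. This gives (C1), and it identifies packings with independent sets. The signs agree by \eqref{eq:parity}. Every arc has an endpoint in the interior of a link, which gives (C2).
\end{proof}

Now let $\cS$ be any cycle system. Let $E\subseteq V\times V$ consist of the arcs of all cycles, together with a loop $(v,v)$ at every vertex. By (C2), no arc belongs to two cycles. Put
\[
I(v):=\{0\}\cup\{\text{colors of the cycles through }v\}.
\]
By (C1), exactly $|I(v)|$ elements of $E$ leave $v$, and exactly $|I(v)|$ enter $v$. A \emph{labeling} is a map $f:E\to\{0,\dots,9\}$ that, for every $v$, maps the arcs leaving $v$ bijectively onto $I(v)$, and also maps the arcs entering $v$ bijectively onto $I(v)$. The loop at $v$ counts as both leaving and entering.

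For a packing $P$ we define $f_P$ as follows. If a cycle of color $i$ is not in $P$, then its arcs get label~$i$. If it is in $P$, then its arcs get label $0$ and the loops at its vertices get label $i$. All remaining loops get label $0$.

\begin{lemma}\label{lem:label}
The map $P\mapsto f_P$ is a bijection from packings to labelings.
\end{lemma}

\begin{proof}
The map $f_\varnothing$ is a labeling. At a vertex covered by $P$, the map $f_P$ differs from $f_\varnothing$ by exchanging two labels among the leaving arcs and two among the entering arcs. At other vertices nothing changes. So $f_P$ is a labeling, and it clearly determines $P$.

Let $f$ be any labeling, and let $(v,w)$ be an arc of a cycle of color $i$. Its label lies in $I(v)\cap I(w)$, which equals $\{0,i\}$ by (C2). It follows that the only arcs leaving $v$ that can carry the label $i$ are $(v,w)$ and the loop, and exactly one of them does. The same holds for the arcs entering $w$. Therefore
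\[
f(v,v)=i\quad\Longleftrightarrow\quad f(v,w)=0\quad\Longleftrightarrow\quad f(w,w)=i.
\]
Going around the cycle, we see that either all of its loops have label $i$ and all of its arcs have label~$0$, or none of its loops has label $i$ and all of its arcs do. Let $P$ be the set of cycles of the first kind. They are disjoint, by (C1) and because a loop has only one label. A loop with label $i\ne0$ lies on a cycle of color $i$, which is then in $P$. Hence $f=f_P$.
\end{proof}

\subsection{The matching instance of a layout}\label{ss:layout}
Let $Q:=\{0,\dots,q-1\}$. A \emph{layout} of $\cS$ with parameters $(q,D,T)$ assigns to each $v\in V$ a \emph{position} $\bp(v)\in Q^D$ and a \emph{type} $t(v)\in\{0,\dots,T-1\}$, such that:
\begin{enumerate}
\item[(L1)] a vertex is determined by its position and its type;
\item[(L2)] if $(v,w)\in E$, and $v',w'\in V$ satisfy $t(v')=t(v)$ and $t(w')=t(w)$, then
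\[
\|\bp(w')-\bp(v')\|\ \ge\ \|\bp(w)-\bp(v)\|,
\]
with equality only if $\bp(w')-\bp(v')=\bp(w)-\bp(v)$.
\end{enumerate}
Condition (L2) holds automatically for arcs with $\bp(v)=\bp(w)$, and in particular for loops.

\begin{proposition}\label{pro:layout}
Given a cycle system $\cS$ on $V\neq\varnothing$, a layout with parameters $(q,D,T)$, and an integer $n\ge650\,|V|\,T^2(3q)^D$, one can compute in time polynomial in $n$ partitions $\la,\mu\vdash n$ with $\chi^\la(\mu)=Z(\cS)$. The parts of $\mu$ are distinct, and their number is the rank of $\la$.
\end{proposition}

\begin{proof}
\emph{Step 1: vectors.} Define three families of vectors in $\ZZ^{3+D}$:
\begin{align*}
\ba(v,j)&:=\big(j,\ t(v),\ 0,\ \bp(v)\big) &&\text{for } v\in V,\ j\in I(v),\\
\bb(v,w)&:=\big(0,\ -t(v),\ t(w),\ 2\bp(w)-\bp(v)\big) &&\text{for }(v,w)\in E,\\
\bs(w,j)&:=\big(j,\ 0,\ t(w),\ 2\bp(w)\big) &&\text{for } w\in V,\ j\in I(w).
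\end{align*}
Each family has $d:=|E|\le10|V|$ members. The equation $\ba(v',j)+\bb(v,w)=\bs(w',j')$ holds if and only if
\begin{equation}\label{eq:triple}
j=j',\quad t(v')=t(v),\quad t(w')=t(w),\quad 2\bp(w')-\bp(v')=2\bp(w)-\bp(v).
\end{equation}
We will use the following observation twice. Suppose that $(v,w)\in E$ and that $v',w'$ satisfy the last three conditions in \eqref{eq:triple}. Then
\begin{equation}\label{eq:rigid}
\|\bp(w')-\bp(v')\|\ge\|\bp(w)-\bp(v)\|,\quad\text{with equality only if }(v',w')=(v,w).
\end{equation}
Indeed, the inequality is (L2). In the case of equality, the two differences coincide. Subtracting them from the last equation in \eqref{eq:triple} gives $\bp(w')=\bp(w)$, and then $\bp(v')=\bp(v)$. Now use (L1).

The vectors $\ba(v,j)$ are distinct by (L1), and so are the vectors $\bs(w,j)$. If two arcs have the same vector $\bb$, then \eqref{eq:rigid} applies in both directions, so the arcs are equal.

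\smallskip
\emph{Step 2: numbers.} Put $(r_1,\dots,r_{3+D}):=(10,T,T,3q,\dots,3q)$ and $R:=\prod_ir_i=10T^2(3q)^D$. Consider the linear map
\[
\iota:\ZZ^{3+D}\to\ZZ,\qquad \iota(\xi):=\sum_i\xi_i\,r_1\cdots r_{i-1}.
\]
Call $\xi$ \emph{small} if $|\xi_i|<r_i$ for all $i$. A small vector has $|\iota(\xi)|<R$. It has $\iota(\xi)=0$ only if $\xi=0$, as one sees by looking at its first nonzero entry. All vectors $\ba,\bb,\bs$ are small. So are all differences of two vectors from the same family, and all vectors $\ba+\bb-\bs$. Thus
\[
A:=\{\iota(\ba(v,j))\},\qquad B:=\{R+\iota(\bb(v,w))\},\qquad M:=\{R+\iota(\bs(w,j))\}
\]
are $d$-element subsets of $\{0,\dots,2R\}$, and an equation $a+b=s$ between their elements holds exactly when it holds for the vectors. From now on we identify the numbers with the vectors.

\smallskip
\emph{Step 3: matchings are labelings.} A labeling $f$ gives the matching
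\[
\pi_f:\ \bb(v,w)\mapsto\ba\big(v,f(v,w)\big),
\]
whose sums are the vectors $\bs(w,f(v,w))$. Different labelings give different matchings.

Conversely, let $\pi$ be any matching. For $e=(v,w)\in E$ write $\pi(\bb(e))=\ba(v_e,j_e)$. By \eqref{eq:triple}, the corresponding sum has the form $\bs(w_e,j_e)$. Every vector $\ba$ and every vector $\bs$ is used exactly once. So each vertex $u$ occurs $|I(u)|$ times as $v_e$ and $|I(u)|$ times as $w_e$. It also occurs $|I(u)|$ times as the tail of an arc and $|I(u)|$ times as the head. Therefore
\begin{equation}\label{eq:energy}
\sum_{e\in E}\Big(2\|\bp(w_e)\|^2-\|\bp(v_e)\|^2\Big)=\sum_{(v,w)\in E}\Big(2\|\bp(w)\|^2-\|\bp(v)\|^2\Big).
\end{equation}
For all vectors $\xi,\zeta$ we have $2\|\zeta\|^2-\|\xi\|^2=\|2\zeta-\xi\|^2-2\|\zeta-\xi\|^2$. Substitute this in \eqref{eq:energy}. The terms $\|2\zeta-\xi\|^2$ cancel arc by arc, by \eqref{eq:triple}, and we are left with
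\[
\sum_{e\in E}\|\bp(w_e)-\bp(v_e)\|^2=\sum_{(v,w)\in E}\|\bp(w)-\bp(v)\|^2.
\]
By \eqref{eq:rigid}, each term on the left is at least the corresponding term on the right. Hence equality holds in every term, and $(v_e,w_e)=e$ for all $e$. Since $\pi$ is a matching, $f(e):=j_e$ is now a labeling, and $\pi=\pi_f$.

\smallskip
\emph{Step 4: signs.} By Step 3 and Lemma~\ref{lem:label}, the matchings are the maps $\pi_{f_P}$, one for each packing~$P$. Let $\pi_0$ be the matching of the empty packing. Its existence shows that $(A,B,M)$ is balanced. We obtain $\pi_{f_P}$ from $\pi_0$ by exchanging, at each vertex covered by $P$, the images of the loop and of one other leaving arc. Thus $\sgn(\pi_{f_P})=(-1)^{|V(P)|}\sgn(\pi_0)$, and
\[
\Delta(A,B,M)=\sgn(\pi_0)\,Z(\cS).
\]
Compute $\eta:=\sgn(\pi_0)$ and apply Proposition~\ref{pro:pad} with $N=2R$. This is allowed because $(4R+1)(d+3)\le5R\cdot13|V|\le n$.
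\end{proof}

\begin{example}\rm
Let $\cS$ be a single cycle of color $1$ on two vertices $v,w$, so that $Z(\cS)=2$. Write $v_j$ and $w_j$ for the variables $\tilde p$ belonging to $\bs(v,j)$ and $\bs(w,j)$. Step 3 says that, up to one overall sign, the matchings are counted by the coefficient of $v_0v_1w_0w_1$ in
\[
\det\begin{pmatrix}v_0&w_0\\ v_1&w_1\end{pmatrix}\cdot\det\begin{pmatrix}w_0&v_0\\ w_1&v_1\end{pmatrix}.
\]
There is one factor for each vertex, and its columns are the arcs leaving that vertex. The two diagonals give the empty packing, and the two antidiagonals give the full one. The coefficient is $2$.
\end{example}

\subsection{Routing the links}\label{ss:grid}
Put $\kappa(j):=\min\{j,2D-j\}$ for $j\in[2D-1]$. The next lemma is the classical rearrangeability property of Bene\v s networks \cite{Ben}.

\begin{lemma}\label{lem:benes}
Every permutation $\sigma$ of $Q^D$ is a product $\sigma_{2D-1}\circ\dots\circ\sigma_1$ of permutations, where $\sigma_j$ changes only coordinate $\kappa(j)$. The factors can be found in time polynomial in $q^D$ and $D$.
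\end{lemma}

\begin{proof}
The case $D=1$ is trivial. For $D>1$, write points as $(a,y)\in Q\times Q^{D-1}$. Form a bipartite multigraph on two copies of $Q^{D-1}$, with one edge from $y$ to $y'$ for each relation $\sigma(a,y)=(a',y')$. It is $q$-regular, so by K\H onig's theorem its edges split into perfect matchings indexed by $Q$. These can be found in polynomial time. If the edge of $(a,y)$ lies in matching number $h$, move the point in three steps:
\[
(a,y)\mapsto(h,y)\mapsto(h,y')\mapsto(a',y').
\]
Each step is a permutation of $Q^D$. The first and the last change only the first coordinate. The middle step permutes each slice $\{h\}\times Q^{D-1}$, and we apply induction to all slices simultaneously.
\end{proof}

\begin{lemma}\label{lem:grid}
Let $G$ be a graph with vertex signs, with $k\ge2$ edges and all degrees between $1$ and $8$. One can compute in polynomial time a model of $G$ and a layout of it such that
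\[
|V|\,T^2(3q)^D\ \le\ k^2e^{O(\sqrt{\log k})}.
\]
\end{lemma}

\begin{proof}
Put $D:=\lceil\sqrt{\log_2k}\,\rceil$, and let $q$ be the least integer with $q^D\ge k$. Then $2\le q\le2^D$ and $q^D\le2^D(q-1)^D\le2^Dk$. Give the $k$ junctions distinct positions in $Q^D$. They all receive one common type, which is not used otherwise.

Fix a color $i$. The cycles of color $i$ are disjoint, so sending each of their junctions to the next one defines a permutation of these junctions. Extend it by the identity to a permutation $\sigma$ of $Q^D$, and factor $\sigma$ by Lemma~\ref{lem:benes}. A link of color $i$ that starts at position $\xi$ receives interior vertices $u_0,\dots,u_{2D-1}$, in this order, with
\[
\bp(u_0):=\xi,\qquad\bp(u_j):=\sigma_j\big(\bp(u_{j-1})\big)\quad\text{for }j\in[2D-1].
\]
Thus $u_{2D-1}$ has the same position as the junction where the link ends. If a cycle violates \eqref{eq:parity}, append to one of its links a further vertex $u_{2D}$, in the same position as $u_{2D-1}$. The type of $u_j$ encodes the tuple
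\[
\big(i,\ j,\ \bp(u_j)_{\kappa(j)},\ \bp(u_j)_{\kappa(j+1)}\big),
\]
where an entry is replaced by $0$ if $\kappa$ is undefined. So we may take $T=1+9(2D+1)q^2$.

The links of color $i$ start at distinct positions, and the $\sigma_j$ are permutations. Hence their $j$-th vertices have distinct positions for each $j$, which proves (L1).

For (L2) we only need to consider arcs $(u_{j-1},u_j)$ with $j\in[2D-1]$, since all other arcs join vertices in the same position. The vector $\bp(u_j)-\bp(u_{j-1})$ is zero outside coordinate $\kappa(j)$. The types of both endpoints record this coordinate of their positions. So if $v',w'$ have the same types as $u_{j-1},u_j$, then $\bp(w')-\bp(v')$ agrees with $\bp(u_j)-\bp(u_{j-1})$ in coordinate $\kappa(j)$. Its norm is therefore at least as large, with equality only if its other coordinates vanish. This proves (L2).

There are $2k$ links, so $|V|=O(kD)$. Also $T=O(D\,4^D)$ and $(3q)^D\le6^Dk$. The product $|V|T^2(3q)^D$ is thus at most $k^2\,2^{O(D)}$.
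\end{proof}

\subsection{Assembling the reduction}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
Construct $\Phi$ by Lemma~\ref{lem:cnf}. The graph $G_\Phi$ has $O(m)$ edges. Take the model $\cS$ of $G_\Phi$ and the layout from Lemma~\ref{lem:grid}. If $c_1$ is large enough, then $n$ satisfies the hypothesis of Proposition~\ref{pro:layout}, which provides $\la$ and $\mu$. We conclude that
\[
\chi^\la(\mu)\ \overset{\text{Prop.~\ref{pro:layout}}}{=}\ Z(\cS)\ \overset{\text{Lem.~\ref{lem:model}}}{=}\ Z(G_\Phi)\ \overset{\text{Lem.~\ref{lem:ind}}}{=}\ \gap(\Phi)\ \overset{\text{Lem.~\ref{lem:cnf}}}{=}\ \#C-\#C'.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
The function $\chi$ is in $\GapP$ for both encodings \cite[\S5.3]{IPP}. Let $F\in\GapP$. By the parsimonious form of the Cook--Levin theorem, from an input $w$ one can compute in polynomial time circuits $C,C'$ with $F(w)=\#C-\#C'$. Apply Theorem~\ref{thm:red}, with $n$ equal to a large constant times $m^3$. Then $\la$ and $\mu$ can be written down in polynomial time in either encoding, and $\chi^\la(\mu)=F(w)$.

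The reduction for $F+z$ maps $[F=0]$ to $[\chi=z]$, and the reduction for $F$ maps $[F\text{ is odd}]$ to $[\chi\text{ is odd}]$. The two target languages lie in $\CeqP$ and $\oP$, respectively, because $\chi\in\GapP$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:abs}]
By Corollary~\ref{cor:gap}, Propositions~\ref{pro:rice} and~\ref{pro:abs} apply to $X=\chi$. The collapse in Theorem~\ref{thm:main} follows from \cite{BHZ}. If $\UP=\PP$, then $\UP\subseteq\NP\subseteq\PP$ are all equal. Since $\PP$ is closed under complement, we get $\NP=\coNP=\PH$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eth}]
By the sparsification lemma \cite{IPZ}, the exponential time hypothesis implies that satisfiability of 3CNF formulas with $m$ clauses cannot be decided in time $2^{o(m)}$. Such a formula is a circuit $C$ of size $O(m)$. Let $C'$ be a fixed unsatisfiable circuit. Theorem~\ref{thm:red} gives, in polynomial time, partitions of some $n=m^{2+o(1)}$ with $\chi^\la(\mu)=\#C$. Either test in the statement then decides satisfiability. We may assume $\eps<1/2$, and the total time would be $\exp(m^{1-2\eps+o(1)})=2^{o(m)}$, a contradiction.
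\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $L\ge1$ and $|z|=\sum_{i=1}^Lz_i2^{i-1}$ with $z_i\in\{0,1\}$. Take variables $x_1,\dots,x_L$, $u_0,\dots,u_L$ and $y$, subject to $u_0=0$, $u_L=1$, and
\begin{equation}\label{eq:chain}
u_i=\begin{cases}u_{i-1}\vee x_i&\text{if }z_i=1,\\ u_{i-1}\wedge x_i&\text{if }z_i=0,\end{cases}\qquad i\in[L].
\end{equation}
Require also that $y=1$ if $z<0$, and that $y=0$ otherwise. Writing each equation in \eqref{eq:chain} as three clauses gives a sparse formula $\Phi$. By induction, exactly $\sum_{j\le i}z_j2^{j-1}$ choices of $x_1,\dots,x_i$ lead to $u_i=1$. Hence $\gap(\Phi)=z$.

Assign a level in $\{0,\dots,L\}$ to each vertex of $G_\Phi$. The literals of $x_i$ and $u_i$ have level $i$, and those of $y$ have level $0$. A clause has the largest level among its literals. Each level contains $O(1)$ vertices, and the levels of adjacent vertices differ by at most one.

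Take a model of $G_\Phi$ in which each link has one or two interior vertices. We lay it out with $D=1$ and $q=L+1$. The position of a junction is the smaller level of the two endpoints of its edge. The position of any other vertex of $\Gamma_x$ is the level of $x$. Each position holds $O(1)$ vertices, and we number them. The type of a vertex consists of this number and of its position modulo $3$, so $T=O(1)$ and (L1) holds. Along an arc the position changes by $-1$, $0$ or $1$. The types determine this change modulo $3$, and each of the three values is the unique integer of least absolute value in its residue class. So (L2) holds as well.

We have $|V|T^2\cdot3q=O(L^2)$. By Lemmas~\ref{lem:ind} and~\ref{lem:model} and Proposition~\ref{pro:layout}, there is an absolute constant $K$ such that every $z$ with $|z|<2^L$ occurs in the character table of $\Sym_n$ whenever $n\ge KL^2$. Take $L=\lfloor\sqrt{n/K}\rfloor$.
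\end{proof}

\section{Additional remarks}

\subsection{Optimality of the exponent}\label{ss:opt}
The recursion \eqref{eq:chain} shows that every integer in $[0,2^L)$ equals $\#C$ for a circuit $C$ of size $O(L)$. The character tables of $\Sym_1,\dots,\Sym_n$ together have at most $n\Par(n)^2=\exp(O(\sqrt n))$ entries. So any version of Theorem~\ref{thm:red} needs $n=\Omega(m^2)$ for some circuits of size at most $m$, even if no bound is placed on the running time. We do not know whether the factor $e^{c_1\sqrt{\log m}}$ can be removed. It arises only in Lemma~\ref{lem:grid}, and it is absent in the one-dimensional layout used for Theorem~\ref{thm:all}.

\subsection{The upper bound}
The Murnaghan--Nakayama rule writes each character value of $\Sym_k$ as a signed sum of at most $k$ values of a smaller symmetric group. Filling in the tables for $k=1,\dots,n$ therefore takes $n^{O(1)}\Par(n)^2=\exp(O(\sqrt n))$ steps, see \cite{Ber} for a finer analysis. Thus the exponent $1/2$ in Theorem~\ref{thm:eth} is sharp. Whether time $\exp(o(\sqrt n))$ is possible remains open.

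\subsection{The square}
By \eqref{eq:transfer} and Corollary~\ref{cor:gap}, we have $\chi^2\in\sharpP$ if and only if the square of every $\GapP$ function is in $\sharpP$. So the question raised by \eqref{eq:cent} is equivalent to one about complexity classes alone. This closure property implies $\coNP=\CeqP$ by \cite{IPP}. We do not know whether it implies $\UP=\PP$, as the corresponding property of the absolute value does.

\end{document}
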